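# Revocable Commitment in Online Interval Scheduling: The Randomized Competitive Ratio Lies Between $e-1$ and $\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broadcast channel or a preemptible server can drop the request it is serving when a more valuable one arrives, but it then earns nothing from the dropped request. Woeginger (1994) formalized this setting as online interval scheduling with preemption. For weighted intervals of equal length, he showed that the best deterministic competitive ratio is $4$. The randomized ratio has remained open. To our knowledge, the best previous bounds are $1+\ln 2\approx1.693$ (Epstein and Levin 2010) and $2$ (Fung, Poon and Zheng 2014).

We show that neither bound is tight, and we determine the ratio to within $0.81\%$. We give a $\sqrt3$-competitive algorithm ($\sqrt3\approx1.732$) and prove that no algorithm beats $e-1\approx1.718$. The design resembles the polytope approach of Golrezaei and Yao (2021). The algorithm keeps its state in a polytope by obeying nested booking limits, and these limits solve a linear program built from truncations of a worst-case arrival sequence. The guarantee extends to all monotone and all D-benevolent instances. The lower bound truncates an ascending sequence repeatedly, at random points.

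## 1. Introduction

In online resource allocation, giving a resource to the present request may block a better one later. The right to revoke an allocation softens this trade-off, since the decision-maker can always switch to the better request.

When the resource is reusable, revocation creates a second trade-off. The later request also finishes later. A decision-maker who always switches may complete almost nothing, and may be busy just when the next opportunity arrives. One who never switches may miss a request worth more than all the others together. We study how well a randomized algorithm can balance these risks on a single resource under adversarial arrivals.

### 1.1. Our Contributions

The following table summarizes the results for weighted intervals of equal length.

| | Lower bound | Upper bound |
|---|---|---|
| Previous best | $1+\ln2\approx1.693$ | $2$ |
| This paper | $e-1\approx1.718$ | $\sqrt3\approx1.732$ |

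These results settle whether the ratio $2$ can be beaten (it can) and whether $1+\ln 2$ can be attained (it cannot). We do not determine the exact constant.

**A polytope for randomized scheduling (Section 4).** We describe a randomized algorithm by the probability with which it holds each request. Any rule that keeps this vector in a certain polytope, and never increases a past coordinate, can be implemented without loss.

**Nested algorithms (Section 5).** Each increase of the offline optimum creates a *claim*, which the algorithm must back with expected reward. A nested algorithm limits the part of each claim that rests on requests below any given weight. For any admissible choice of limits, we bound the competitive ratio by an explicit formula (Theorem 1). The simplest choice gives $2$.

**An optimized nested algorithm (Section 6).** Minimizing the formula is a linear program (LP), which we solve in closed form. Its value is $\sqrt3$ (Theorem 2). The same ratio holds for D-benevolent instances (Theorem 3), where the previous best was also $2$.

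**Near-optimality (Section 7).** No randomized algorithm has a ratio below $e-1$, even for unit intervals with increasing weights (Theorem 4). The same bound holds when weights equal lengths.

### 1.2. Managerial Insights

**Switch only in part.** When a slightly better request arrives, our algorithm keeps the earlier one with positive probability. Almost as much reward is then collected sooner, which frees the resource for the next arrivals.

**Stop postponing old obligations.** Once the request that created a claim has expired, the claim is never moved again. This keeps postponed rewards from piling up on the capacity that new arrivals need.

## 2. Related Works

**Interval scheduling with preemption.** Unweighted intervals can be scheduled optimally online (Faigle and Nawijn 1995). With arbitrary weights and lengths, even randomized algorithms have no constant ratio (Canetti and Irani 1998). Woeginger (1994) obtained the tight deterministic ratio $4$ for equal lengths. He also treated instances whose weights are a convex increasing function (C-benevolent) or a non-increasing function (D-benevolent) of length.

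**Randomized algorithms.** Seiden (1998) first beat $4$ for benevolent instances, and Epstein and Levin (2010) obtained approximately $2.455$. Fung, Poon and Zheng (2014) reached $2$ for equal-length, monotone, C-benevolent and D-benevolent instances. They also showed that $2$ is optimal among mixtures of two deterministic algorithms.

**Randomized lower bounds.** The lower bound rose from $5/4$ (Miyazawa and Erlebach 2004) to $4/3$ (Fung, Poon and Zheng 2008), and then to $1+\ln2$ (Epstein and Levin 2010). Our construction shares with this line of work its main ingredient, which goes back to Woeginger: a batch of overlapping intervals with ascending weights, interrupted at an unknown point. In our version the batch slides forward, so an interval can survive many interruptions.

**Nested booking limits and polytopes.** Ball and Queyranne (2009) analyze nested booking limits under adversarial arrivals. Golrezaei and Yao (2021) extend them to commitments that carry over to the next period. They keep a state in a polytope and choose the polytope through an LP over truncated worst-case sequences. Our design resembles theirs in these respects. Their commitments are irrevocable and their rewards come from a known finite set, so our state, update rule and proofs are different.

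Two ideas come from earlier work. Holding just enough reward to survive an abrupt end of the input is the threat-based principle of El-Yaniv et al. (2001). The logarithmic shape of our limits resembles geometric rounding with a random offset (Epstein and Levin 2010, Ashwinkumar and Kleinberg 2009).

**Reusable resources without preemption.** If allocations cannot be revoked, the ratio grows at least logarithmically with the range of rewards or durations. See Lipton and Tomkins (1994) and, for recent results, Chen et al. (2026).

## 3. Problem Setup

### 3.1. Model Definition

A single machine faces a finite sequence of jobs. Job $j$ has an interval $[r_j,d_j)$ with $r_j<d_j$, and a weight $w_j>0$. Jobs are revealed one at a time, at times $r_1\le r_2\le\cdots$. The number of jobs and the range of the weights are unknown.

**Arrival.** When job $j$ arrives, the algorithm either starts it or loses it. The algorithm may abort the running job, and it must do so in order to start another. An aborted job is lost.

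**Service.** A job that runs until $d_j$ earns $w_j$. We call job $j$ *open* during $[r_j,d_j)$ and *expired* from time $d_j$ on, whether or not it is served.

An instance is *equal-length* if $d_j-r_j=1$ for all $j$. It is *monotone* if $d_1\le d_2\le\cdots$. Every equal-length instance is monotone. We assume monotonicity throughout, except in Section 6.2.

### 3.2. Application Examples

A channel may transmit fixed-length segments that are useful only if sent immediately and in full. A server may offer sessions of a standard length and refund any session that it interrupts. In both cases the service time is fixed, values vary widely, and partial service earns nothing.

### 3.3. Objective and Benchmark

Let $\mathrm{OPT}$ be the maximum weight of a set of disjoint intervals. A randomized algorithm is *$\Gamma$-competitive* if its expected reward is at least $\mathrm{OPT}/\Gamma$ on every instance. The instance is fixed before the algorithm's random choices are made. As is customary for this problem, competitive ratios (CRs) are at least $1$.

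Let $\mathrm{OPT}_j$ be the optimum for jobs $1,\dots,j$, with $\mathrm{OPT}_0=0$. Define
$$\delta_j=\mathrm{OPT}_j-\mathrm{OPT}_{j-1}\ge0,\qquad p(j)=|\{i:d_i\le r_j\}|.$$
We call $\delta_j$ the *claim* of job $j$.

By monotonicity, when job $j$ arrives, jobs $1,\dots,p(j)$ have expired and jobs $p(j)+1,\dots,j$ are open. The function $p$ is non-decreasing, $p(j)<j$, and
$$\mathrm{OPT}_j=\max\{\mathrm{OPT}_{j-1},\;w_j+\mathrm{OPT}_{p(j)}\}.\tag{1}$$
In particular,
$$\delta_j>0\quad\Longrightarrow\quad w_j=\sum_{i=p(j)+1}^{j}\delta_i.\tag{2}$$

## 4. Polytope-Based Algorithms

**State.** After the $n$-th arrival has been handled, the state is a vector $x^n=(x^n_1,\dots,x^n_n)$. The entry $x^n_j$ is the probability that job $j$ has been started and not aborted.

**Feasible polytope.** For a target ratio $\Gamma$, let $\mathcal P_n(\Gamma)$ be the set of $x\in\mathbb R^n_+$ such that
$$\sum_{j=p(n)+1}^{n}x_j\le1,\qquad\qquad\sum_{j=1}^{n}w_jx_j\ge\frac{\mathrm{OPT}_n}{\Gamma}.\tag{3}$$
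The first inequality is the *capacity constraint*. The second is the *truncation constraint*, which protects the algorithm if the input ends now.

**Definition 1 (Valid Rules).** A deterministic online rule that outputs states $x^1,x^2,\dots$ is *$\Gamma$-valid* if, for every $n$:

1. $x^n\in\mathcal P_n(\Gamma)$;
2. $x^n_j\le x^{n-1}_j$ for $p(n)<j<n$;
3. $x^n_j=x^{n-1}_j$ for $j\le p(n)$.

**Acceptance rule.** A valid rule is implemented in two steps when job $n$ arrives.

- If an open job $j$ is running, keep it with probability $x^n_j/x^{n-1}_j$, and abort it otherwise.
- If the machine is then free, start job $n$ with probability $x^n_n\big/\big(1-\sum_{p(n)<j<n}x^n_j\big)$.

**Lemma 1 (Implementation).** *The implementation of a $\Gamma$-valid rule is $\Gamma$-competitive.*

The proof is in Appendix A.

## 5. Nested Algorithms

To meet the truncation constraint, we back each claim $\delta_i$ with expected reward $\delta_i/\Gamma$. This reward may come from job $i$ or from jobs that arrive while $i$ is open. A heavier job provides it with less probability, but stays open longer. A nest function controls this choice.

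**Definition 2 (Nest Functions).** A *nest function* is a non-increasing, convex and integrable function $g:[0,\infty)\to[0,1]$ with $g(0)=1$. It may be discontinuous at $0$. We extend it by setting $g(s)=1$ for $s<0$. Convexity is required only on $[0,\infty)$.

For $i\le j$, write $M_{i,j}=\max\{w_i,\dots,w_j\}$. For $i\le n$, let
$$U_i^n=\max\{w_j:\ i\le j\le n,\ p(j)<i\}.$$
This is the largest weight that has arrived, starting with job $i$, while job $i$ was open. It stops changing once job $i$ expires.

**Definition 3 (Nested Rule).** Given $g$ and $\Gamma$, set $G^n_{i,i-1}=0$. For $i\le j\le n$, let
$$G^n_{i,j}=g\Big(\ln\frac{U^n_i}{M_{i,j}}\Big),\qquad \sigma^n_{i,j}=G^n_{i,j}-G^n_{i,j-1}.$$
The nested rule outputs
$$x^n_j=\frac1{\Gamma w_j}\sum_{i\le j}\delta_i\,\sigma^n_{i,j}.\tag{4}$$

The number $\sigma^n_{i,j}$ is the share of claim $i$ that rests on job $j$. The shares of a claim are non-negative and sum to $G^n_{i,n}=1$. For every $y>0$, jobs of weight at most $y$ together carry at most a fraction $g(\ln(U_i^n/y))$ of claim $i$ (Lemma 2 in Appendix B). These are the nested booking limits.

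**Example 1.** Take $\Gamma=\sqrt3$ and the nest function $g^*$ of Theorem 2 below. Three unit jobs arrive at times $0$, $0.5$ and $1.2$, with weights $2$, $3$ and $3$. Their claims are $2$, $1$ and $2$.

- After job 1 arrives, it carries its whole claim, so $x_1\approx0.577$.
- After job 2 arrives, job 1 keeps a share $g^*(\ln1.5)\approx0.189$ of claim 1, and the rest moves to job 2. Now $x_1\approx0.109$ and $x_2\approx0.505$.
- When job 3 arrives, job 1 has expired. No share moves, and $x_3\approx0.385$.

The open jobs use capacity $x_2+x_3\approx0.890$, and the expected reward is $5/\sqrt3$.

### 5.1. A Bound on the CR of Any Nested Algorithm

For a nest function $g$ and $s\ge0$, define
$$H_g(s)=\int_0^\infty\big(g(s-t)-g(s)\big)e^{-t}\,dt.$$

**Theorem 1 (CR of Nested Algorithms).** *Let $g$ be a nest function, and let*
$$\Gamma(g)=1+\int_0^\infty g(s)\,ds+\sup_{s\ge0}H_g(s).\tag{5}$$
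*On monotone instances, the nested rule with $\Gamma=\Gamma(g)$ is $\Gamma(g)$-valid. Its implementation is therefore $\Gamma(g)$-competitive.*

**Intuition and proof sketch.** The truncation constraint holds by construction. Convexity of $g$ ensures that the share on a past job never grows. The main step is the capacity constraint, for which we split the claims into two groups.

- *Claims of open jobs.* By (2), those created by jobs of weight at most $y$ total at most $y$. The nested limits then show that this group uses capacity at most $(1+\int g)/\Gamma$.
- *Claims of expired jobs.* Those that still rest on open jobs total some amount $B$, and each has already passed a job of weight at least $B$. This group uses capacity at most $(\sup H_g)/\Gamma$.

The full proof is in Appendix B.

The two estimates are suggested by one family of inputs. First, overlapping jobs arrive with finely increasing weights up to $U$. The adversary waits until exactly those of weight at most $Ue^{-s}$ have expired, and then sends a second ascending batch that rises far above $U$. The first batch leaves a load of about $H_g(s)/\Gamma$, and the second adds about $(1+\int g)/\Gamma$. Theorem 1 shows that no monotone input needs more capacity than the worst of these truncations.

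### 5.2. Benchmark Algorithm: Following the Heaviest Job

Let $g(s)=0$ for all $s>0$. Each claim then moves entirely to the heaviest job that arrives while its own job is open. Here $\int g=0$ and $H_g(s)=e^{-s}$ for $s>0$, so $\Gamma(g)=2$. This matches the previous best ratio.

## 6. The Optimized Nested Algorithm

### 6.1. Optimal Nests for Monotone Instances

Since $H_g(s)$ is affine in $g$, minimizing (5) is an infinite-dimensional LP with one constraint for each truncation point $s$:
$$\min_{g,\,a}\ \ 1+\int_0^\infty g(s)\,ds+a\qquad\text{s.t.}\quad H_g(s)\le a\ \text{ for all }s\ge0,\quad g\text{ is a nest function}.\tag{6}$$

**Theorem 2 (Optimized Nested Algorithm).** *The value of (6) is $\sqrt3$. It is attained by $a=1/\sqrt3$ and*
$$g^*(0)=1,\qquad g^*(s)=\max\{0,\ 1-a-as\}\quad(s>0).$$
*Consequently, there is a $\sqrt3$-competitive randomized algorithm for monotone instances, and in particular for equal-length instances.*

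The proof is in Appendix C.1.

**Discussion.** At least a fraction $a\approx0.577$ of each claim rests on a job of weight $U_i^n$. The remainder is spread over jobs of weight at least $e^{1-\sqrt3}\,U^n_i\approx0.481\,U^n_i$. The algorithm uses only the weights and the numbers $p(n)$. It must observe expirations when they occur, but it need not know them in advance.

### 6.2. Beyond Monotone Instances

An instance is *D-benevolent* if $w_j=\varphi(d_j-r_j)$ for a non-increasing function $\varphi$. Both monotone and D-benevolent instances satisfy
$$i<j\ \text{ and }\ d_j<d_i\quad\Longrightarrow\quad w_j\ge w_i.\tag{7}$$

**Theorem 3 (D-Benevolent Instances).** *There is a $\sqrt3$-competitive randomized algorithm for all instances that satisfy (7).*

Under (7), a job that starts later and ends earlier can replace the job that contains it at no loss. Appendix C.2 turns this observation into a reduction to Theorem 2.

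## 7. Near-Optimality of the Nested Algorithm

**Theorem 4 (Lower Bound on the CR).** *No randomized algorithm is $\Gamma$-competitive on equal-length instances for any $\Gamma<e-1$. The same holds on monotone instances in which every weight equals the length of its interval.*

**Proof sketch.** Fix $N$, let $q=1+1/N$, and give job $j$ weight $q^j$. In each round, $N$ consecutive jobs $h+1,\dots,h+N$ are open. A random number of them expire, and the $i$-th is among them with probability $q^{1-i}$. The adversary then either stops or releases enough jobs to refill the window.

Every open job yields the same expected reward $q^{h+1}$ in the round, so the algorithm gains nothing by choosing among them. The choice of $q$ makes the growth of the weights exactly offset the probability of stopping. The algorithm therefore earns at most $q$ per round in expectation.

For the optimum, the expected claims of the $N$ open jobs follow a linear recursion, and all of them converge to $q^N/N$. The optimum thus earns about $q(q^N-1)$ per round. The ratio $q^N-1$ tends to $e-1$. The full proof is in Appendix D.

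**Corollary 1.** *For equal-length instances, and for monotone instances, the optimal randomized CR lies in $[e-1,\sqrt3]$. The ratio of the optimized nested algorithm is less than $1.0081$ times the optimal one.*

## 8. Conclusion

Nested booking limits, applied to the increments of the offline optimum, give a simple $\sqrt3$-competitive algorithm for preemptive interval scheduling. No algorithm can improve on it by more than $0.81\%$ on equal-length instances.

Three questions remain. The first is the exact constant in $[e-1,\sqrt3]$. The second is whether $2$ can be beaten on all C-benevolent instances, where a job contained in another can be lighter. The third is whether these limits extend to parallel machines.

## Appendix A. Proof of Lemma 1

We prove the following statement by induction on $n$. After arrival $n$, each job $j\le p(n)$ has been completed with probability $x^n_j$, and each job $j$ with $p(n)<j\le n$ is running with probability $x^n_j$.

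Consider arrival $n$. A job that was running after arrival $n-1$ and has since expired has been completed. Hence each $j\le p(n)$ has been completed with probability $x^{n-1}_j$, which equals $x_j^n$ by condition 3.

Each $j$ with $p(n)<j<n$ is running with probability $x^{n-1}_j$. By condition 2, the ratio $x^n_j/x^{n-1}_j$ is a probability. After the first step, job $j$ is therefore running with probability $x^n_j$.

These events are disjoint, so the machine is then free with probability $1-\sum_{p(n)<j<n}x^n_j$. By the capacity constraint, this is at least $x^n_n$. The second step is thus well defined and starts job $n$ with probability $x^n_n$. In either step, a zero denominator corresponds to an event of probability zero. This completes the induction.

After the last arrival, the running job is completed. The expected reward is $\sum_jw_jx^n_j$, which is at least $\mathrm{OPT}/\Gamma$ by the truncation constraint. ∎

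## Appendix B. Proof of Theorem 1

We first record the nested limits.

**Lemma 2 (Nested Limits).** *Fix $i\le n$, an index $\ell$ with $i-1\le\ell<n$, and $y>0$. Then*
$$\sum_{\ell<j\le n:\ w_j\le y}\sigma^n_{i,j}\ \le\ \Big(g\Big(\ln\frac{U^n_i}{y}\Big)-G^n_{i,\ell}\Big)\cdot\mathbf 1\{y\ge M_{i,\max(i,\ell)}\}.$$

*Proof.* If $\sigma^n_{i,j}>0$, then $j=i$ or $M_{i,j}>M_{i,j-1}$. In both cases $w_j=M_{i,j}$. Hence only indices with $M_{i,j}\le y$ contribute to the sum. There are none if $y<M_{i,\max(i,\ell)}$.

Otherwise, let $j^*\ge\max(i,\ell)$ be the last index at most $n$ with $M_{i,j^*}\le y$. The sum is at most
$$\sum_{j=\ell+1}^{j^*}\sigma^n_{i,j}=G^n_{i,j^*}-G^n_{i,\ell}.$$
Since $g$ is non-increasing, $G^n_{i,j^*}\le g(\ln(U^n_i/y))$. ∎

We now verify Definition 1 with $\Gamma=\Gamma(g)$.

**Step 1: The truncation constraint.** The shares of each claim sum to $1$. By (4),
$$\sum_jw_jx^n_j=\frac1\Gamma\sum_{i\le n}\delta_i=\frac{\mathrm{OPT}_n}{\Gamma}.$$

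**Step 2: Conditions 2 and 3.** Fix $i\le j<n$. If $i\le p(n)$, then $U^n_i=U^{n-1}_i$, so $\sigma^n_{i,j}=\sigma^{n-1}_{i,j}$. This proves condition 3, because $j\le p(n)$ implies $i\le p(n)$.

Now suppose that $i>p(n)$. Then $U^{n-1}_i=M_{i,n-1}\ge M_{i,j}$. Let $t=\ln(U^n_i/U^{n-1}_i)\ge0$. If $j=i$, then $\sigma^n_{i,i}\le\sigma^{n-1}_{i,i}$ because $g$ is non-increasing. If $j>i$, put
$$s_1=\ln\frac{U^{n-1}_i}{M_{i,j}},\qquad s_2=\ln\frac{U^{n-1}_i}{M_{i,j-1}},$$
so that $0\le s_1\le s_2$. By convexity of $g$ on $[0,\infty)$,
$$\sigma^n_{i,j}=g(s_1+t)-g(s_2+t)\le g(s_1)-g(s_2)=\sigma^{n-1}_{i,j}.$$
Thus no share on job $j$ increases, which proves condition 2.

**Step 3: The capacity constraint.** Fix $n$, omit it from the notation, and let $k=p(n)$. Define
$$c_i=\sum_{j=\max(i,k+1)}^{n}\frac{\sigma_{i,j}}{w_j}.$$
By (4), $\Gamma\sum_{j>k}x_j=\sum_i\delta_ic_i$. We bound the terms with $i>k$ and with $i\le k$ separately. In both cases we combine Lemma 2 with the identity $1/w=\int_w^\infty y^{-2}\,dy$.

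*Claims of open jobs.* Let $A=\{i:k<i\le n,\ \delta_i>0\}$ and $L=\sum_{i\in A}\delta_i$. We may assume that $A$ is non-empty. For $i\in A$, we have $p(i)\le k$, so (2) gives
$$w_i\ge\sum_{l=k+1}^{i}\delta_l.\tag{8}$$

Apply (8) to the last element of $A$. Its weight is at least $L$, so $U_i=M_{i,n}\ge L$ for all $i\in A$. Next, for $y>0$, apply (8) to the last $i\in A$ with $w_i\le y$, if there is one. This gives
$$\sum_{i\in A:\ w_i\le y}\delta_i\le\min\{y,L\}.$$

For $i\in A$, Lemma 2 with $\ell=i-1$ and the bound $U_i\ge L$ yield
$$c_i\le\int_{w_i}^\infty g\Big(\ln\frac Ly\Big)\frac{dy}{y^2}.$$
Therefore
$$\sum_{i>k}\delta_ic_i\le\int_0^\infty\min\{y,L\}\,g\Big(\ln\frac Ly\Big)\frac{dy}{y^2}=\int_0^Lg\Big(\ln\frac Ly\Big)\frac{dy}y+1=\int_0^\infty g(s)\,ds+1.\tag{9}$$

*Claims of expired jobs.* Let $E=\{i\le k:\delta_ic_i>0\}$ and $B=\sum_{i\in E}\delta_i$. We may assume that $E$ is non-empty.

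For $i\in E$, some share of claim $i$ rests on a job after $k$. Hence $G_{i,k}<1$, which implies $U_i>M_{i,k}$. The maximum that defines $U_i$ is then attained at some $j>k$ with $p(j)<i$. Since $p$ is non-decreasing,
$$p(k+1)<i\qquad\text{for all }i\in E.$$

Let $i^*=\max E$. We have $p(i^*)\le p(k+1)$, so $E\subseteq\{p(i^*)+1,\dots,i^*\}$. By (2), $w_{i^*}\ge B$. Since $i\le i^*\le k$ for every $i\in E$, it follows that $M_{i,k}\ge B$.

Fix $i\in E$, and put $M=M_{i,k}$ and $s=\ln(U_i/M)>0$. Lemma 2 with $\ell=k$, followed by the substitution $y=Me^t$, gives
$$c_i\le\int_M^\infty\Big(g\Big(\ln\frac{U_i}y\Big)-g(s)\Big)\frac{dy}{y^2}=\frac{H_g(s)}M\le\frac1B\sup_{s'\ge0}H_g(s').$$
Multiplying by $\delta_i$ and summing over $E$,
$$\sum_{i\le k}\delta_ic_i\le\sup_{s\ge0}H_g(s).\tag{10}$$

Adding (9) and (10) gives $\Gamma\sum_{j>k}x_j\le\Gamma(g)$, which is the capacity constraint. ∎

## Appendix C. Proofs of Statements from Section 6

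### C.1. Proof of Theorem 2

**Feasibility.** For $a\in(0,1]$, let $g_a(0)=1$ and $g_a(s)=\max\{0,1-a-as\}$ for $s>0$. Raising the value of a convex function at the endpoint $0$ preserves convexity, so $g_a$ is a nest function. Its integral is $(1-a)^2/(2a)$.

Clearly $H_{g_a}(0)=0$. Let $s>0$. The difference $g_a(s-t)-g_a(s)$ is at most $at$ for $t<s$, and at most $a(1+s)$ for $t\ge s$. Hence
$$H_{g_a}(s)\le a\int_0^ste^{-t}\,dt+a(1+s)e^{-s}=a.$$
So $(g_a,a)$ is feasible for (6), with objective value
$$1+\frac{(1-a)^2}{2a}+a=\frac1{2a}+\frac{3a}2.\tag{11}$$
At $a=1/\sqrt3$, this equals $\sqrt3$. Theorem 1 now gives the claimed algorithm.

**Optimality.** Let $g$ be any nest function, and let $a=\sup_sH_g(s)\in[0,1]$. For $s\ge0$, define
$$I(s)=\int_0^\infty g(s-t)e^{-t}\,dt=e^{-s}\Big(1+\int_0^sg(u)e^u\,du\Big).$$
Then $H_g=I-g$ and $I(0)=1$. The function $I$ is locally absolutely continuous, and $I'=g-I\ge-a$ almost everywhere. Thus $I(s)\ge1-as$, and so
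$$g(s)=I(s)-H_g(s)\ge1-a-as.$$
Integrability of $g$ forces $a>0$, and then $\int g\ge(1-a)^2/(2a)$. The objective is therefore at least (11), which is at least $\sqrt3$ by the AM–GM inequality. ∎

### C.2. Proof of Theorem 3

Shorten each job $i$ so that it ends at $d'_i=\min_{j\ge i}d_j$. Since $d_j>r_j\ge r_i$ for $j\ge i$, we have $d_i'>r_i$. The shortened instance is monotone, and its optimum is at least $\mathrm{OPT}$.

We simulate the algorithm of Theorem 2 on the shortened instance. By (1) and Definition 3, at arrival $n$ it needs only the weights and the set $\{i:d'_i\le r_n\}$. The inequality $d'_i\le r_n$ holds exactly when $d_j\le r_n$ for some $j\ge i$. Any such job $j$ arrived before job $n$, so the simulation can be carried out online.

The real machine starts and aborts whenever the simulated machine does. In addition, while the simulation keeps running a job $i$, the real machine switches to any arriving job that ends strictly before the job it is running. After arrival $n$, it is thus running a job whose end time is $\min_{i\le j\le n}d_j$. By (7), no switch decreases the weight.

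Suppose that the simulation completes job $i$ at time $d'_i$. A job that attains the minimum defining $d_i'$ arrived before that time. The real machine therefore completes a job of weight at least $w_i$ at time $d'_i$. Its total reward is at least the simulated reward, whose expectation is at least $\mathrm{OPT}/\sqrt3$. ∎

## Appendix D. Proof of Theorem 4

Fix integers $N,T\ge1$ and let $q=1+1/N$. Let $J_0,\dots,J_{T-1}$ be independent random variables on $\{1,\dots,N+1\}$ with $\Pr(J_t\ge i)=q^{1-i}$. For $i\le N$,
$$\pi_i:=\Pr(J_t=i)=\frac{q^{-i}}N,$$
and consequently
$$\sum_{i=1}^N\pi_i=1-q^{-N},\qquad\sum_{i=1}^N\pi_iq^i=1.\tag{12}$$

**Step 1: The random instance.** Job $j$ has length $1$ and weight $q^j$. Jobs are released in rounds $t=0,1,\dots,T$. Once the jobs of round $t$ have been released, jobs $1,\dots,h_t$ have expired and jobs $h_t+1,\dots,h_t+N$ are open.

In round $0$, we set $h_0=0$ and release jobs $1,\dots,N$ at equally spaced times in $(0,1)$. After round $t<T$, the instance ends if $J_t=N+1$. Otherwise, we set $h_{t+1}=h_t+J_t$. Round $t+1$ then releases the next $J_t$ jobs at equally spaced times in the following interval:

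- $(d_{h_{t+1}},\,d_{h_{t+1}+1})$, if $J_t<N$;
- $(d_{h_{t+1}},\,d_{h_{t+1}}+1)$, if $J_t=N$.

The instance ends after round $T$ at the latest.

Release times increase strictly, and no job expires between two releases of the same round. Every job $j$ of round $t$ has $p(j)=h_t$. The input up to and including round $t$ depends only on $J_0,\dots,J_{t-1}$.

Let $R_t$ be the indicator that round $t$ takes place. Products with $R_t$ are read as zero when $R_t=0$. By (12) and induction,
$$\mathbb E[R_t\,q^{h_t}]=1\qquad(0\le t\le T).\tag{13}$$

**Step 2: The reward of an online algorithm.** After the last release of round $t<T$, the algorithm is running at most one job, say $h_t+i$. It can start no other job before the next round. This job can be completed before any further release only if $J_t\ge i$.

The variable $J_t$ is independent of the input so far and of the algorithm's random choices. The conditional expected reward collected before the next round, or before the end of the instance, is therefore at most $q^{h_t+i}q^{1-i}=q^{h_t+1}$. After round $T$, the algorithm earns at most $q^{h_T+N}$. By (13),
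$$\mathbb E[\mathrm{ALG}]\le Tq+q^N.\tag{14}$$

**Step 3: The expected claims.** The weights increase and $p$ is non-decreasing. By (1) and induction, $\mathrm{OPT}_j=q^j+\mathrm{OPT}_{p(j)}$ for every $j$. Hence, for $j\ge2$,
$$\delta_j=\frac{q^j}{N+1}+\mathrm{OPT}_{p(j)}-\mathrm{OPT}_{p(j-1)}.$$
For the first job of round $t+1$, namely $j=h_t+N+1$, the last difference equals $\sum_{l=1}^{J_t}\delta_{h_t+l}$. For the other jobs of that round it is zero.

Define $m_t(i)=\mathbb E[R_t\,\delta_{h_t+i}]$ for $i=1,\dots,N$. Condition on $J_t=J\le N$, so that $h_{t+1}+i=h_t+J+i$. This job was already open in round $t$ if $J\le N-i$. It is the first new job if $J=N+1-i$, and it is a later new job otherwise. Using (13),
$$m_{t+1}(i)=\sum_{J=1}^{N-i}\pi_J\,m_t(J+i)+\pi_{N+1-i}\sum_{l=1}^{N+1-i}m_t(l)+\sum_{J=N+1-i}^{N}\pi_J\frac{q^{J+i}}{N+1}.\tag{15}$$

The constant vector with entries $\mu=q^N/N$ is a fixed point of (15). Indeed, at this vector the three terms are
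$$\mu-\frac{q^i}N,\qquad\frac{(N+1-i)\,q^i}{N(N+1)},\qquad\frac{i\,q^i}{N(N+1)},$$
and they sum to $\mu$.

The linear part of (15) has non-negative coefficients. For fixed $l$, the coefficients of $m_t(l)$, summed over $i$, total
$$\sum_{J=1}^{l-1}\pi_J+\sum_{J=l}^N\pi_J=1-q^{-N}.$$
Each step therefore shrinks the $\ell_1$ distance to the fixed point by a factor of at least $1-q^{-N}$. Both $m_0$ and the fixed point are non-negative, and the entries of each sum to $q^N$. Thus
$$\sum_{t=0}^{T-1}\sum_{i=1}^N|m_t(i)-\mu|\le2q^N\sum_{t\ge0}(1-q^{-N})^t=2q^{2N}.\tag{16}$$

**Step 4: The offline optimum.** The optimum is the sum of all claims. The sets $\{h_t+i:1\le i\le\min(J_t,N)\}$ are disjoint for different rounds. Moreover, $J_t$ is independent of $R_t\,\delta_{h_t+i}$ for $i\le N$. By (16),
$$\mathbb E[\mathrm{OPT}]\ge\sum_{t=0}^{T-1}\sum_{i=1}^Nm_t(i)\,q^{1-i}\ge T\mu\sum_{i=1}^Nq^{1-i}-2q^{2N}=Tq\,(q^N-1)-2q^{2N}.\tag{17}$$

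**Step 5: The ratio.** A $\Gamma$-competitive algorithm satisfies $\mathbb E[\mathrm{OPT}]\le\Gamma\,\mathbb E[\mathrm{ALG}]$ on this finitely supported distribution. By (14) and (17),
$$\Gamma\ge\frac{Tq\,(q^N-1)-2q^{2N}}{Tq+q^N}.$$
Letting $T\to\infty$ gives $\Gamma\ge(1+1/N)^N-1$. Letting $N\to\infty$ then gives $\Gamma\ge e-1$.

**Weights equal to lengths.** Keep the same rounds and weights. Define $V_0=0$, and $V_j=V_{h_t}+q^j$ for each job $j$ of round $t$. Give this job the interval $[V_{h_t},V_j)$, whose length equals its weight. The numbers $V_j$ increase strictly, so the instance is monotone and $p(j)=h_t$ as before. The input up to round $t$ again depends only on $J_0,\dots,J_{t-1}$. Steps 2–5 therefore apply without change. ∎
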